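\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Sp}{\mathcal S}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\pj}{{p_j(\cdot)}}
\newcommand{\cpj}{{p_j'(\cdot)}}
\newcommand{\vp}{{\vec p(\cdot)}}

\title[The bilinear maximal operator: a short proof]{A short proof of the
weighted bounds for the bilinear maximal operator on variable Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

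\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cruz-Uribe and
Guzm\'an that, for log-H\"older exponents, the $\A_\vp$ condition
characterizes the weighted bounds for the bilinear maximal operator on variable
Lebesgue spaces. A pointwise inequality separates the functions, so that the
exponents can be handled one at a time. The only theorem we quote in the proof
is the Hardy--Littlewood maximal theorem for a doubling measure and a constant
exponent, and the argument is the same for any number of functions. As an
application we recover the corresponding bounds for bilinear singular
integrals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper we give an elementary proof of the characterization of the
weights for which the bilinear maximal operator is bounded on variable Lebesgue
spaces. We start with the history of the problem, leaving most definitions to
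Section~\ref{sec:main}. Muckenhoupt~\cite{Muc} showed that for $1<p<\infty$ the
Hardy--Littlewood maximal operator $M$ is bounded on $L^p(w\,dx)$ exactly when
$w\in A_p$.

Two extensions of his theorem concern us. The first is due to Lerner, Ombrosi,
P\'erez, Torres and Trujillo-Gonz\'alez~\cite{LOPTT}, who found the weights for
the operator
\[
\M(f_1,\dots,f_m)(x)=\sup_{Q\ni x}\prod_{j=1}^m\frac1{|Q|}\int_Q|f_j|\,dy.
\]
Their class $A_{\vec p}$ contains vectors whose entries are not in $A_{p_j}$,
so the bound $\M(f_1,\dots,f_m)\le\prod_j Mf_j$ is too crude to give their
result.

The second extension lets the exponent vary. For log-H\"older exponents,
Cruz-Uribe, Diening and H\"ast\"o~\cite{CDH} and Cruz-Uribe, Fiorenza and
Neugebauer~\cite{CFN} proved that $M$ is bounded on $L^\pp(w)$ if and only if
$w\in\A_\pp$. Gon\c calves, Oikari and Roberts~\cite{GOR} have recently given a
criterion for this linear bound that needs no continuity of the exponent.

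Cruz-Uribe and Guzm\'an~\cite[Theorem~2.4]{CG} combined the two extensions when
$m=2$. Their proof passes to dyadic grids and splits both functions into large
and small parts. It then sorts the resulting Calder\'on--Zygmund cubes by
position and by weighted measure, and estimates each class separately. In
\cite[Remark~1.1]{CG} they leave open whether the ideas of~\cite{CDH} can give
something shorter. Their theorem has since been extended to $m$-linear
fractional operators by Cen, He, Song and Wang~\cite{CHSW}; see also
Cen~\cite{Cen}. Cao~\cite{Cao}, within a theory of multilinear extrapolation on
Banach function spaces, characterizes a related $(m+1)$-linear maximal
inequality by the same weights.

Our proof of the theorem of Cruz-Uribe and Guzm\'an has three steps, each
taking one or two paragraphs. Write $M_\sigma$ for the maximal operator with
respect to $\sigma\,dx$.
\begin{enumerate}
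\item If $\vec w\in\A_\vp$, then $u=(w_1\cdots w_m)^\pp$ and
$\sigma_j=w_j^{-\cpj}$ are in $A_\infty$.
\item If $\sigma\in A_\infty$, then $M_\sigma$ is bounded on
$L^\qq(\sigma\,dx)$ for every log-H\"older exponent with
$1<q_-\le q_+<\infty$.
\item For any $u,\sigma_1,\dots,\sigma_m\in A_\infty$ we have, pointwise,
\begin{equation}\label{eq:pointwise}
\M(f_1,\dots,f_m)\lesssim M_u\big(F^{1/m}\big)^m,
\qquad F=\prod_{j=1}^m\sigma_j\,M_{\sigma_j}(f_j/\sigma_j).
\end{equation}
\end{enumerate}
The bound for $\M$ follows from these and H\"older's inequality. The main
saving comes from~\eqref{eq:pointwise}, which deals with the product of the
averages without mentioning any exponent. The first two steps then follow from
a single lemma about one exponent, Lemma~\ref{lem:freeze}, which treats all
cubes alike. We use no dyadic grids, stopping times or classification of cubes.
Nor do we use the linear weighted theorem, a reverse H\"older inequality or
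extrapolation. In particular, the case $m=1$ is also a proof of the linear
theorem.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:prelim}
contains the preliminary lemmas, and Section~\ref{sec:weights} the three steps
above. In Section~\ref{sec:proof} we assemble the proof, and in
Section~\ref{sec:sio} we give the application to singular integrals.

\begin{remark}
The statements in the first two steps are known. The first is
\cite[Lemma~3.4]{CFN} for $m=1$ and \cite[Corollary~4.9]{CG} for $m=2$; see
also~\cite{YYZ}. The second is a special case of a theorem of Adamowicz,
Harjulehto and H\"ast\"o~\cite{AHH}. We give short proofs of both. They rest on
the familiar idea of replacing the exponent by a constant at the cost of an
error $(e+|x|)^{-N}$, as in \cite{CDH,CFN} and in the Jensen-type inequality of
\cite[Section~4.2]{DHHR}. We have not found~\eqref{eq:pointwise} in the
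literature. Its model is Lerner's pointwise bound for $M$ by a composition of
two weighted maximal operators~\cite{Ler}. Its proof discards a small portion
of each cube, as one does with the local maximal functions of John and
Str\"omberg~\cite{Str}. The multilinear reverse H\"older inequality
of~\cite{CM} is a related estimate for products of averages of weights.
\end{remark}

Cubes are closed and have edges parallel to the axes. We write $\ell(Q)$ for
the edge length of $Q$, and $\lambda Q$ for the concentric cube with edge
length $\lambda\ell(Q)$. A weight is a measurable function that is positive and
finite a.e.; it need not be locally integrable. For a weight $\sigma$ we put
$\sigma(E)=\int_E\sigma\,dx$ and
\[
\langle f\rangle_Q=\frac1{|Q|}\int_Qf\,dx,\qquad
\langle f\rangle_{\sigma,Q}=\frac1{\sigma(Q)}\int_Qf\sigma\,dx .
\]
The notation $a\lesssim b$ means $a\le Cb$, and $a\approx b$ means
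$a\lesssim b\lesssim a$. Constants may depend on $n$, $m$, the exponents and
the weights, but not on the cubes, points or functions being estimated.

\section{Main results}\label{sec:main}

By an exponent we mean a measurable function $\qq$ on $\R^n$ whose infimum
$q_-$ and supremum $q_+$ satisfy $0<q_-\le q_+<\infty$. If $q_->1$, its dual
exponent is $q'(\cdot)=\qq/(\qq-1)$. For a weight $\sigma$ let
\[
\|f\|_{\qq,\sigma}=\inf\Big\{\lambda>0:
\int_{\R^n}|f(x)/\lambda|^{q(x)}\sigma(x)\,dx\le1\Big\}.
\]
We omit $\sigma$ from the notation when $\sigma=1$. As in~\cite{CG}, the space
$L^\qq(w)$ is defined by the quasi-norm $\|fw\|_\qq$. The two ways of inserting
a weight are related by
\begin{equation}\label{eq:convert}
\|fv\|_\qq=\|f\|_{\qq,\sigma}\qquad\text{when }\sigma=v^\qq .
\end{equation}

An exponent is log-H\"older continuous, written $\qq\in LH$, if there are
constants $C$ and $q_\infty$ such that for all $x\ne y$,
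\begin{equation}\label{eq:LH}
|q(x)-q(y)|\le\frac{C}{\log(e+1/|x-y|)},\qquad
|q(x)-q_\infty|\le\frac{C}{\log(e+|x|)}.
\end{equation}
Since $0<q_-\le q_+<\infty$, it is equivalent to impose these conditions on
$1/\qq$, as is done in~\cite{CG}.

\begin{definition}\label{def:Ap}
Let $p_1(\cdot),\dots,p_m(\cdot)$ be exponents with $(p_j)_->1$, and let
$\vec w=(w_1,\dots,w_m)$ be a vector of weights. Set
\begin{equation}\label{eq:notation}
\frac1{\pp}=\sum_{j=1}^m\frac1{\pj},\qquad w=\prod_{j=1}^mw_j,\qquad
u=w^\pp,\qquad \sigma_j=w_j^{-\cpj}.
\end{equation}
Then $\vec w\in\A_\vp$ means that
\[
\sup_Q\,|Q|^{-m}\|w\chi_Q\|_\pp\prod_{j=1}^m\|w_j^{-1}\chi_Q\|_\cpj<\infty .
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $m\ge1$. For $1\le j\le m$ let $w_j$ be a weight, and let $\pj\in LH$
satisfy $1<(p_j)_-\le(p_j)_+<\infty$. With the notation~\eqref{eq:notation},
the following are equivalent:
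\begin{enumerate}
\item[(i)] $\M:L^{p_1(\cdot)}(w_1)\times\dots\times L^{p_m(\cdot)}(w_m)
\to L^\pp(w)$ is bounded;
\item[(ii)] $\vec w\in\A_\vp$;
\item[(iii)] $u,\sigma_1,\dots,\sigma_m\in A_\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $m=2$ the equivalence of (i) and (ii) is \cite[Theorem~2.4]{CG}, with the
same hypotheses. In particular, $\pp$ may take values less than $1$.
Condition (iii) is the intermediate step in our proof.
\end{remark}

Our method also gives the second result of Cruz-Uribe and Guzm\'an,
\cite[Theorem~2.8]{CG}. For the definition of a bilinear Calder\'on--Zygmund
operator see \cite{GT} or \cite[Section~2]{CG}. The one property of these
operators that we need is stated in Proposition~\ref{prop:sparse}.

\begin{theorem}\label{thm:sio}
Under the hypotheses of Theorem~\ref{thm:main} with $m=2$, if
$\vec w\in\A_\vp$, then every bilinear Calder\'on--Zygmund operator $T$ is
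bounded from $L^{p_1(\cdot)}(w_1)\times L^{p_2(\cdot)}(w_2)$ to $L^\pp(w)$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection*{Weights}
Among the equivalent definitions of $A_\infty$ we use only the following one. A
locally integrable weight $\sigma$ is in $A_\infty$ if for each $0<\theta<1$
there is a constant $C_\theta$ such that
\begin{equation}\label{eq:Ainfty}
\sigma(Q)\le C_\theta\,\sigma(E)
\qquad\text{whenever }E\subset Q,\ |E|\ge\theta|Q|.
\end{equation}

We call a function $\nu$ from the set of cubes to $(0,\infty)$ \emph{doubling}
if it is nondecreasing under inclusion and $\nu(2Q)\lesssim\nu(Q)$. A weight
$\sigma$ is doubling if $Q\mapsto\sigma(Q)$ is. Taking $\theta=2^{-n}$ shows
that $A_\infty$ weights are doubling. For a doubling weight let
\[
M_\sigma f(x)=\sup_{Q\ni x}\langle|f|\rangle_{\sigma,Q}.
\]
The next lemma is the classical maximal theorem; see
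\cite[Chapter~I, \S3]{Stein}.

\begin{lemma}\label{lem:HL}
If $\sigma$ is a doubling weight and $1<s<\infty$ is a constant, then
\[
\int_{\R^n}(M_\sigma f)^s\sigma\,dx\lesssim\int_{\R^n}|f|^s\sigma\,dx .
\]
\end{lemma}

\subsection*{Variable Lebesgue spaces}
We need four standard properties of the norm. Since our exponents may be less
than $1$, we include the proofs.

\begin{lemma}\label{lem:norm}
Let $\qq$ be an exponent and $\sigma$ a weight, and put
$\rho(f)=\int|f|^\qq\sigma\,dx$.
\begin{enumerate}
\item[(a)] The number $\lambda=\|f\|_{\qq,\sigma}$ is zero, or infinite,
exactly when $\rho(f)$ is. Otherwise $\rho(f/\lambda)=1$, and $\rho(f)$ lies
between $\lambda^{q_-}$ and $\lambda^{q_+}$.
\item[(b)] $\|f\|_{\qq,\sigma}=\big\||f|^{1/s}\big\|_{s\qq,\sigma}^s$ for
$s>0$.
\item[(c)] If $0\le f_k\uparrow f$ a.e., then
$\|f_k\|_{\qq,\sigma}\uparrow\|f\|_{\qq,\sigma}$.
\item[(d)] (H\"older's inequality) If $1/\qq=\sum_{i=1}^k1/q_i(\cdot)$ for
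exponents $q_i(\cdot)$, then
$\|f_1\cdots f_k\|_{\qq,\sigma}\lesssim\prod_i\|f_i\|_{q_i(\cdot),\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t>0$, $\rho(f/t)$ lies between $t^{-q_-}\rho(f)$ and $t^{-q_+}\rho(f)$,
and it is continuous in $t$ when $\rho(f)<\infty$. This gives (a). Part (b)
follows from the definition, and (c) from the monotone convergence theorem. In
(d) we may assume that each $f_i$ has norm $1$. Young's inequality gives
$|f_1\cdots f_k|^\qq\le\sum_i|f_i|^{q_i(\cdot)}$, so
$\rho(f_1\cdots f_k)\le k$, and (a) applies.
\end{proof}

Log-H\"older continuity enters only through the following lemma, which lets us
treat the exponent as a constant on any cube.

\begin{lemma}\label{lem:freeze}
Let $\qq\in LH$ and $A\ge1$. Let $\sigma$ be a weight and $\nu$ a doubling
function such that $\sigma(Q)\le1+\nu(Q)^{q_+}$ for all $Q$. Then there are
numbers $q_Q\in[q_-,q_+]$ and a function $h>0$ with
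$\int h^\qq\sigma\,dx\le\frac12$ such that
\begin{equation}\label{eq:freeze}
\max(t,h(x))^{q(x)}\approx\max(t,h(x))^{q_Q},
\end{equation}
uniformly over all cubes $Q$, all $x\in Q$ and all $0<t\le1+A/\nu(Q)$. In
particular, for such $Q$, $x$ and $t$,
\begin{equation}\label{eq:swap}
t^{q(x)}\le Ct^{q_Q}+h(x)^{q(x)},\qquad
t^{q_Q}\le C\big(t^{q(x)}+h(x)^{q(x)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Iterating the doubling condition, we get $d>0$ such that
$\nu(\lambda Q)\lesssim\lambda^d\nu(Q)$ for all $Q$ and $\lambda\ge1$. Let
$Q_0=[-1,1]^n$; then $\sigma(2^kQ_0)\lesssim2^{kdq_+}$ for $k\ge0$. Put
\[
h(x)=(e+|x|)^{-N}.
\]
Summing over $Q_0$ and the sets $2^{k+1}Q_0\setminus2^kQ_0$ shows that
$\int h^\qq\sigma\,dx$ is finite once $Nq_->dq_+$. By dominated convergence we
can fix $N$ so large that it is at most $\frac12$.

Given $Q$, let $x_Q$ be a point of $Q$ farthest from the origin, and set
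$q_Q=q(x_Q)$. Fix $x\in Q$ and let
\[
\Lambda=(e+|x|)\big(e+1/\ell(Q)\big).
\]
Since $|x-x_Q|\le\sqrt n\,\ell(Q)$, the first condition in~\eqref{eq:LH} gives
$|q(x)-q_Q|\log(e+1/\ell(Q))\lesssim1$. Since $|x_Q|\ge|x|$, the second gives
$|q(x)-q_Q|\log(e+|x|)\lesssim1$. Adding these, we get
\begin{equation}\label{eq:osc}
|q(x)-q_Q|\log\Lambda\lesssim1 .
\end{equation}

Next, $\Lambda\ell(Q)\ge1+|x|+\ell(Q)$, so $Q_0\subset2\Lambda Q$ and
$\nu(Q_0)\lesssim\Lambda^d\nu(Q)$. Hence $\tau=\max(t,h(x))$ satisfies
$\Lambda^{-N}\le\tau\lesssim\Lambda^d$, and so $|\log\tau|\lesssim\log\Lambda$.
By~\eqref{eq:osc}, $\tau^{q(x)-q_Q}\approx1$, which is~\eqref{eq:freeze}. The
first inequality in~\eqref{eq:swap} is trivial if $t\le h(x)$ and follows
from~\eqref{eq:freeze} otherwise. The second holds because
$t^{q_Q}\le\tau^{q_Q}\approx\tau^{q(x)}$.
\end{proof}

\section{Properties of $\A_\vp$ and $A_\infty$ weights}\label{sec:weights}

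We now carry out the three steps described in the Introduction. For the first,
we prove the analogue of~\eqref{eq:Ainfty} for norms, and then use
Lemma~\ref{lem:freeze} to pass from norms to measures.

\begin{proposition}\label{prop:Ainfty}
Under the hypotheses of Theorem~\ref{thm:main}, if $\vec w\in\A_\vp$, then
$u,\sigma_1,\dots,\sigma_m\in A_\infty$.
\end{proposition}

\begin{proof}
Let $\nu_0(E)=\|w\chi_E\|_\pp$ and $\nu_j(E)=\|w_j^{-1}\chi_E\|_\cpj$ for
$1\le j\le m$. These numbers are positive if $|E|>0$, so by the $\A_\vp$
condition they are all finite when $E$ is a cube. We have $w\prod_jw_j^{-1}=1$
and $1/\pp+\sum_j1/\cpj=m$. Hence, for $E\subset Q$ and $0\le i\le m$,
H\"older's inequality and the $\A_\vp$ condition give
\begin{equation}\label{eq:normAinfty}
|E|^m=\|\chi_E\|_{1/m}\lesssim\prod_{k=0}^m\nu_k(E)
\le\frac{\nu_i(E)}{\nu_i(Q)}\prod_{k=0}^m\nu_k(Q)
\lesssim\frac{\nu_i(E)}{\nu_i(Q)}\,|Q|^m .
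\end{equation}

Fix $i$ and write $\nu=\nu_i$. Let $(\qq,\sigma)$ be $(\pp,u)$ if $i=0$, and
$(p_i'(\cdot),\sigma_i)$ otherwise. Then $\qq\in LH$ and
$\nu(E)=\|\chi_E\|_{\qq,\sigma}$. By Lemma~\ref{lem:norm}(a),
$\sigma(Q)\le1+\nu(Q)^{q_+}<\infty$, and by~\eqref{eq:normAinfty}, $\nu$ is
doubling. Now let $E\subset Q$ with $|E|\ge\theta|Q|$, and put $t=1/\nu(E)$.
By~\eqref{eq:normAinfty}, $t\le A/\nu(Q)$ for a constant $A=A(\theta)\ge1$, so
Lemma~\ref{lem:freeze} applies. By Lemma~\ref{lem:norm}(a) and the two
inequalities in~\eqref{eq:swap},
\begin{gather*}
1=\int_Et^{q(x)}\sigma\,dx\le Ct^{q_Q}\sigma(E)+\tfrac12,\\
t^{q_Q}\sigma(Q)\lesssim\int_Qt^{q(x)}\sigma\,dx+\tfrac12\le A^{q_+}+\tfrac12 .
\end{gather*}
Therefore $\sigma(Q)\lesssim t^{-q_Q}\lesssim\sigma(E)$, which
is~\eqref{eq:Ainfty}.
\end{proof}

The second step needs only that the weight is doubling.

\begin{proposition}\label{prop:Msigma}
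If $\sigma$ is a doubling weight, $\qq\in LH$ and $q_->1$, then
\[
\|M_\sigma g\|_{\qq,\sigma}\lesssim\|g\|_{\qq,\sigma}.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:freeze} with $\nu(Q)=\sigma(Q)$ and $A=1$; its hypothesis
holds because $q_+>1$. We may assume that $\|g\|_{\qq,\sigma}=1$. After
replacing $g$ by $\max(|g|,h)$, we have $g\ge h$ and
$\int g^\qq\sigma\,dx\le2$. By Lemma~\ref{lem:norm}(a) it suffices to show that
$\int(M_\sigma g)^\qq\sigma\,dx\lesssim1$.

Fix a cube $Q$ and let $t=\frac12\langle g\rangle_{\sigma,Q}$. Since
$g\le1+g^\qq$, we have $0<t\le1+1/\sigma(Q)$, so \eqref{eq:freeze}
and~\eqref{eq:swap} hold for this $t$. Put $s=q_-$, $r(\cdot)=\qq/s\ge1$ and
$r_Q=q_Q/s\ge1$. Let $G=\{y\in Q:g(y)>t\}$. If $y\in G$, then
$\tau=\max(t,h(y))$ satisfies $t\le\tau\le g(y)$, so by~\eqref{eq:freeze},
\[
t^{r_Q-1}\le\tau^{r_Q-1}\approx\tau^{r(y)-1}\le g(y)^{r(y)-1}.
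\]
Moreover,
$2t=\langle g\rangle_{\sigma,Q}\le t+\langle g\chi_G\rangle_{\sigma,Q}$. It
follows that
\[
t^{r_Q}\le t^{r_Q-1}\langle g\chi_G\rangle_{\sigma,Q}
\lesssim\langle g^{r(\cdot)}\rangle_{\sigma,Q}.
\]
By~\eqref{eq:swap}, for every $x\in Q$ we get
\[
\langle g\rangle_{\sigma,Q}^{q(x)}\lesssim t^{q_Q}+h(x)^{q(x)}
\lesssim M_\sigma\big(g^{r(\cdot)}\big)(x)^s+h(x)^{q(x)}.
\]
Take the supremum over $Q\ni x$ and integrate. Since $s>1$, Lemma~\ref{lem:HL}
gives
\[
\int_{\R^n}(M_\sigma g)^\qq\sigma\,dx
\lesssim\int_{\R^n}g^\qq\sigma\,dx+\tfrac12\lesssim1 .\qedhere
\]
\end{proof}

The third step involves no variable exponents, and the weights in it need not
be related to one another.

\begin{proposition}\label{prop:pointwise}
Let $u,\sigma_1,\dots,\sigma_m\in A_\infty$. Given measurable functions
$f_1,\dots,f_m$, let $F=\prod_j\sigma_jM_{\sigma_j}(f_j/\sigma_j)$. Then for
every cube $Q$,
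\begin{equation}\label{eq:cube}
\prod_{j=1}^m\langle|f_j|\rangle_Q^{1/m}\lesssim\langle F^{1/m}\rangle_{u,Q}.
\end{equation}
Consequently, \eqref{eq:pointwise} holds.
\end{proposition}

\begin{proof}
Let $\theta=1/(m+1)$, and let $K$ be a constant for which~\eqref{eq:Ainfty}
holds with this $\theta$ for all $m+1$ weights. The set
\[
B_j=\{y\in Q:2K\sigma_j(y)<\langle\sigma_j\rangle_Q\}
\]
satisfies $K\sigma_j(B_j)\le\frac12\sigma_j(Q)$, so~\eqref{eq:Ainfty} forces
$|B_j|<\theta|Q|$. Hence $E=Q\setminus\bigcup_jB_j$ has
$|E|\ge(1-m\theta)|Q|=\theta|Q|$, and so $u(Q)\le Ku(E)$. For $y\in E$ and
every $j$,
\[
\langle|f_j|\rangle_Q
=\langle\sigma_j\rangle_Q\,\langle|f_j|/\sigma_j\rangle_{\sigma_j,Q}
\le2K\sigma_j(y)\,M_{\sigma_j}(f_j/\sigma_j)(y).
\]
Multiply these inequalities, take $m$-th roots, and average over $E$ with
respect to $u\,dy$:
\[
\prod_{j=1}^m\langle|f_j|\rangle_Q^{1/m}
\le\frac{2K}{u(E)}\int_EF^{1/m}u\,dy
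\le2K^2\langle F^{1/m}\rangle_{u,Q}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Proposition~\ref{prop:Ainfty} shows that (ii) implies (iii). In both of the
remaining implications we use the identity
\begin{equation}\label{eq:identity}
(w_j\sigma_j)^\pj=\sigma_j,
\end{equation}
which holds because $(1-\cpj)\pj=-\cpj$.

\subsection*{Necessity: (i) implies (ii)}
This is the usual testing argument. Fix $Q$. For small $\varepsilon>0$ let
$E_j=\{y\in Q:w_j(y)>\varepsilon\}$, so that
$\lambda_j=\|w_j^{-1}\chi_{E_j}\|_\cpj$ is positive and finite. By
Lemma~\ref{lem:norm}(a), the function
$\varphi_j=\lambda_j^{-\cpj}\sigma_j\chi_{E_j}$ has integral $1$. Let
$f_j=\lambda_j\varphi_j$. By~\eqref{eq:identity}, $(f_jw_j)^\pj=\varphi_j$, so
$\|f_jw_j\|_\pj=1$. Since $\langle f_j\rangle_Q=\lambda_j/|Q|$, condition (i)
gives
\[
|Q|^{-m}\|w\chi_Q\|_\pp\prod_{j=1}^m\lambda_j
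\le\|\M(f_1,\dots,f_m)w\|_\pp\lesssim1 .
\]
Letting $\varepsilon\to0$ and using Lemma~\ref{lem:norm}(c), we obtain (ii).

\subsection*{Sufficiency: (iii) implies (i)}
Let $f_j\in L^\pj(w_j)$, and let $F$ be as in
Proposition~\ref{prop:pointwise}. By \eqref{eq:convert}
and~\eqref{eq:identity}, $\|g\sigma_jw_j\|_\pj=\|g\|_{\pj,\sigma_j}$ for every
$g$. Hence H\"older's inequality and Proposition~\ref{prop:Msigma} give
\begin{equation}\label{eq:F}
\begin{aligned}
\|Fw\|_\pp
&\lesssim\prod_{j=1}^m\|M_{\sigma_j}(f_j/\sigma_j)\|_{\pj,\sigma_j}\\
&\lesssim\prod_{j=1}^m\|f_j/\sigma_j\|_{\pj,\sigma_j}
=\prod_{j=1}^m\|f_jw_j\|_\pj .
\end{aligned}
\end{equation}
The exponent $m\pp$ is in $LH$, and $mp_-\ge\min_j(p_j)_->1$. Thus
Proposition~\ref{prop:Msigma} also applies to $m\pp$ and $u$.
By~\eqref{eq:pointwise}, \eqref{eq:convert} and Lemma~\ref{lem:norm}(b),
\[
\|\M(f_1,\dots,f_m)w\|_\pp
\lesssim\big\|M_u(F^{1/m})\big\|_{m\pp,u}^m
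\lesssim\big\|F^{1/m}\big\|_{m\pp,u}^m=\|Fw\|_\pp .
\]
Together with~\eqref{eq:F}, this proves (i). \qed

\section{Proof of Theorem~\ref{thm:sio}}\label{sec:sio}

For this application we quote two further results, neither of which was used
above. The first is the norm conjugate formula \cite[Corollary~3.2.14]{DHHR}:
if $q_->1$, then for every weight $u$ and every measurable $f$,
\begin{equation}\label{eq:dual}
\|f\|_{\qq,u}\approx\sup\Big\{\int_{\R^n}|f|\,g\,u\,dx:
g\ge0,\ \|g\|_{q'(\cdot),u}\le1\Big\}.
\end{equation}
The second is the sparse domination theorem of Conde-Alonso and Rey~\cite{CR}
and Lerner and Nazarov~\cite{LN}. A countable family $\Sp$ of cubes is
$\theta$-sparse if there are pairwise disjoint measurable sets $E_Q\subset Q$,
$Q\in\Sp$, with $|E_Q|\ge\theta|Q|$.

\begin{proposition}\label{prop:sparse}
Let $T$ be a bilinear Calder\'on--Zygmund operator. There are constants $C$,
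$L$ and $0<\theta<1$ with the following property. For all bounded, compactly
supported $f_1,f_2$ there are $\theta$-sparse families $\Sp_1,\dots,\Sp_L$ such
that
\[
|T(f_1,f_2)|\le C\sum_{k=1}^L\sum_{Q\in\Sp_k}
\langle|f_1|\rangle_Q\langle|f_2|\rangle_Q\,\chi_Q\qquad\text{a.e.}
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sio}]
By dominated convergence, the bounded, compactly supported elements of
$L^\pj(w_j)$ are dense in it, so it suffices to consider such $f_1,f_2$. By
Proposition~\ref{prop:Ainfty}, $u,\sigma_1,\sigma_2\in A_\infty$. Let $F$ be as
in Proposition~\ref{prop:pointwise}, and put $H=F^{1/2}$ and $\qq=2\pp$. Since
the square root is subadditive, Proposition~\ref{prop:sparse}
and~\eqref{eq:cube} give
\[
|T(f_1,f_2)|^{1/2}\lesssim
\sum_{k=1}^L\sum_{Q\in\Sp_k}\langle H\rangle_{u,Q}\,\chi_Q .
\]
Let $g\ge0$ with $\|g\|_{q'(\cdot),u}\le1$. By~\eqref{eq:Ainfty} we have
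$u(Q)\lesssim u(E_Q)$, so
\begin{align*}
\int_{\R^n}|T(f_1,f_2)|^{1/2}g\,u\,dx
&\lesssim\sum_{k=1}^L\sum_{Q\in\Sp_k}
\langle H\rangle_{u,Q}\langle g\rangle_{u,Q}\,u(E_Q)\\
&\le L\int_{\R^n}M_uH\,M_ug\,u\,dx\lesssim\|H\|_{\qq,u}.
\end{align*}
The last step uses H\"older's inequality and Proposition~\ref{prop:Msigma} for
the exponents $\qq$ and $q'(\cdot)$. By~\eqref{eq:dual} and
Lemma~\ref{lem:norm}(b), $\|T(f_1,f_2)w\|_\pp\lesssim\|Fw\|_\pp$,
and~\eqref{eq:F} completes the proof.
\end{proof}

\end{document}
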